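\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cL{{\mathcal L}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title[Stability of Binary Exponential Backoff]{An Entropy Bound for the Stability of Binary Exponential Backoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies binary exponential backoff on a channel shared by $n$ stations with queues: a station whose current packet has collided $b$ times transmits with probability $2^{-b}$. The main result is that the network is positive recurrent, with a finite mean backlog, as soon as the total arrival rate is at most $c\log(2{+}H)/(1{+}H)$. Here $c$ is a universal constant and $H$ is the entropy of the distribution of the traffic among the stations. A rate of order $\log\log n/\log n$ is therefore always sustainable, whereas the best published guarantee is $n^{-3/4-\eps}$. Simultaneous arrivals at different stations may be dependent, and in this class of models the order $\log\log n/\log n$ is shown to be exact for stability with a finite mean backlog. Both bounds come from quadratic functions in whose drift the unknown occupation of the channel cancels.
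\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
The subject of this paper is the load that can be carried by binary exponential backoff, the random access algorithm of Ethernet, see Metcalfe and Boggs~\cite{MB}. Several stations share a slotted channel, and a station observes only the outcome of its own attempts. After each failure it halves its probability of transmitting. The dependence of the capacity of this algorithm on the number of stations has been studied since Goodman et al.~\cite{GGMM}, and the published upper and lower bounds still differ by a power of this number. The question is addressed here with drift arguments in which a common rate cancels, as it does in the analysis that Robert and V\'eber~\cite{RV} developed for a star network with logarithmic weights.

\subsection*{Contention for a Shared Channel}
Each of the $n\geq 2$ stations has a queue of length $q_i$ and a \emph{window} $w_i\in\{1,2,4,\ldots\}$, with $w_i=1$ when $q_i=0$. In each slot the non-empty stations transmit independently, station $i$ with probability $1/w_i$. If exactly one station transmits, the slot is a \emph{success}: the packet leaves and the window of the station returns to $1$. If several transmit, each of them keeps its packet and doubles its window. New packets join the queues at the end of the slot.

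\subsection*{Assumptions and Notation}
The arrival vectors of the successive slots are independent copies of a random vector $A=(A_i)\in\N^n$ with a finite second moment. Its coordinates \emph{may be dependent}. The classical models, with independent Bernoulli or Poisson coordinates, are particular cases. One sets
\[
\lambda_i=\E(A_i),\qquad \lambda=\sum_{i=1}^n\lambda_i,\qquad
H=\sum_{i=1}^n\frac{\lambda_i}{\lambda}\log_2\frac{\lambda}{\lambda_i},
\]
and assumes that $\lambda_i>0$ for all $i$ and that $\lambda<1$. The entropy $H$ is at most $\log_2 n$. The network is called \emph{stable} if its Markov chain is positive recurrent and the mean number of packets at equilibrium is finite.

\subsection*{Scaling of the capacity}
The \emph{capacity} $\lambda^*(n)$ is the supremum of the numbers $\ell$ such that the network with $n$ stations is stable for every arrival law with $\lambda\leq\ell$. The problem is to find its order of magnitude as $n$ gets large.

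\subsection{Known results}
\begin{enumerate}
\item \emph{Lower bounds.} For independent arrivals, Goodman et al.~\cite{GGMM} proved positive recurrence for $\lambda\leq n^{-\alpha\log n}$, with $\alpha$ a constant. Al-Ammal et al.~\cite{AGM} raised this to $\lambda=O(n^{-3/4-\eps})$ for equal rates. No later improvement seems to have been published, see the account in Goldberg and Lapinskas~\cite{GL1}.
\item \emph{Upper bounds.} H{\aa}stad et al.~\cite{HLR} proved instability for equal rates when $\lambda>1/2$ and $n$ is large.
\item \emph{Models without queues.} When each packet is a new station, Aldous~\cite{Aldous} showed that every positive rate is unstable. This is now known for all backoff rules~\cite{GL2}. Bender et al.~\cite{Bender} considered a windowed version of the algorithm, with an adversary injecting at most $N$ packets in any interval of a given length. They obtained stability at rates $O(1/\log N)$ and instability at rates $\Omega(\log\log N/\log N)$. In these models a success is never followed by a further packet of the same station.
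\end{enumerate}

\subsection{Stability of a large network}
The results are collected in Theorem~\ref{th:all}, at the end of Section~\ref{sec:burst}. The constants $c$ and $C$ below are universal.

\medskip\noindent
{\bf A sufficient condition.} For every arrival law, the network is stable if
\begin{equation}\label{eq:entropy}
\lambda\leq c\,\frac{\log(2+H)}{1+H}.
\end{equation}
The number of stations does not appear in this condition. If $\lambda_i$ is proportional to $i^{-s}$ with $s>1$, for instance, a constant load is stable for all $n$. For any distribution of the traffic, a load of order $\log\log n/\log n$ is stable. In the classical models the mean backlog at such a load is less than one packet.

\medskip\noindent
{\bf The order of the capacity.} For large $n$ there is an unstable network with equal rates and $\lambda\leq C\log\log n/\log n$. Hence
\[
\lambda^*(n)=\Theta\left(\frac{\log\log n}{\log n}\right),
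\]
and, as a function of $H$, Condition~\eqref{eq:entropy} is optimal up to the value of $c$.

\medskip
\emph{The time scale $n^t$.} This order has a simple heuristic explanation. If the channel has been jammed for $n^t$ slots, the packets which arrived in the meantime make about $\lambda t\log_2 n$ attempts per slot. The jam sustains itself when this number exceeds $\log(1/\lambda)$. The exponent $t$ cannot go much beyond $1$, because by then no empty station is left.

\medskip
\emph{What is not proved.} The unstable network has dependent arrivals, and what is shown for it is that no equilibrium has a finite mean. The paper does not determine the exact order of the capacity when the stations are required to have independent arrivals. For that model its contribution is the lower bound~\eqref{eq:entropy}.

\subsection*{Technical difficulties}
The probability $\beta$ that a slot is busy depends on all the windows, and little is known about it. The situation is similar in~\cite{RV}, where all non-empty peripheral nodes receive the same state-dependent capacity. There this capacity is eliminated by combining coordinates, and the combination is turned into a quadratic space-time harmonic function with a cross term. A similar cancellation is possible here because every non-empty station has essentially the same window drift, $2\beta-1$. The windows already appear, linearly, in the potentials of~\cite{HLR,AGM}. But a busy slot adds one unit on average to each of up to $n$ windows, which is expensive for a linear potential.

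The main work is to find a coordinate against which $\beta$ can be cancelled. For stability it is a function $U$ of the queue lengths and of the truncated \emph{logarithms} of the windows. For instability it is the average window of a large group of stations, which gives an analogue of the invariance relation of~\cite{RV}. This second part also borrows three known devices: the externally jammed channel of Aldous~\cite{Aldous}, a burst followed by a thin stream of packets as in~\cite{Bender}, and a perturbed test function, see Kurtz~\cite{Kurtz}.

\subsection*{Outline of the paper}
Section~\ref{sec:model} gives the basic drift relations. Condition~\eqref{eq:entropy} is established in Section~\ref{sec:stable}. Section~\ref{sec:burst} constructs the unstable network and concludes.

\section{The Stochastic Model}\label{sec:model}
Let $X(t)=(Q_i(t),W_i(t),1\leq i\leq n)$ be the state at the beginning of slot $t$. Let $P$ be its transition kernel and $\cL=P-I$. In one-step calculations the current state is $x=(q_i,w_i)$, and a prime denotes a value one slot later.

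The state space is the set of states accessible from the empty state. The chain is irreducible on it. Indeed $\P(A=0)>0$ because $\lambda<1$, and in the absence of arrivals, after at most one collision, the stations can empty their queues one after the other.

Set
\[
s_i=\frac{\ind{q_i>0}}{w_i},\quad S=\sum_i s_i,\quad
\beta=1-\prod_i(1-s_i),\quad \sigma_i=s_i\prod_{j\neq i}(1-s_j).
\]
Thus $S$ is the mean number of transmissions, $\beta\leq S\wedge 1$ is the probability that the slot is busy, and $\sigma_i$ is the probability of a success of station $i$.

\begin{proposition}\label{prop:drift}
In every state, $\E|w_i'-w_i|\leq 1$ and
\begin{align}
\cL w_i&=\ind{q_i>0}(2\beta-1)-\sigma_i,\label{eq:w}\\
\cL w_i^2&\leq(4\beta-1)w_i+1.\label{eq:w2}
\end{align}
Moreover $\sum_i\sigma_i\leq Se^{1-S}$. If no $s_j$ equals $1$, then $\sigma_i\geq 4^{-S}s_i$.
\end{proposition}
\begin{proof}
A window changes only when its station transmits, and then by at most $w_i$. This gives the first bound. If $q_i=0$ then $w_i'=w_i=1$, and \eqref{eq:w} and~\eqref{eq:w2} are clear. Otherwise let $v=\prod_{j\neq i}(1-s_j)$, so that $\sigma_i=v/w_i$ and $v=1-\beta+\sigma_i$. Then
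\begin{align*}
\cL w_i&=(1-v)+\sigma_i(1-w_i)=1-2v+\sigma_i,\\
\cL w_i^2&=3w_i(1-v)+\sigma_i(1-w_i^2)=(3-4v)w_i+\sigma_i,
\end{align*}
and both relations follow. For the last two bounds, use $1-s\leq e^{-s}$, and $1-s\geq 4^{-s}$ when $s\leq 1/2$.
\end{proof}

The \emph{jammed window} $(Y(t))$ is the Markov chain which starts at $1$ and, in state $y$, doubles with probability $1/y$ and otherwise stays at $y$. It describes the window of a packet whose attempts all fail. It is non-decreasing, and $\E(Y(t))=t+1$.

Three standard facts will be used. The first is Foster's criterion, see Chapter~14 of Meyn and Tweedie~\cite{MT}. The other two are Chernoff bounds.
\begin{itemize}
\item[(F)] Suppose that $V\geq0$ and $\cL V\leq b-\psi$, where $b$ is a constant and $\psi\geq 0$ has finite sublevel sets. Then the chain is positive recurrent and its invariant distribution satisfies $\E_\pi(\psi)\leq b$.
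\item[(C1)] A sum of independent Bernoulli variables whose mean is at least $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.
\item[(C2)] A sum of $\ell$ adapted indicators, each with conditional mean at most $p$, exceeds $4p\ell$ with probability at most $e^{-2p\ell}$.
\end{itemize}

\section{Stable network}\label{sec:stable}
In this section $k_1,\ldots,k_n$ are positive integers satisfying Kraft's inequality
\begin{equation}\label{eq:kraft}
\sum_{i=1}^n2^{-k_i}\leq 1.
\end{equation}
The argument can be summarized as follows.
\begin{enumerate}
\item Stations with $w_i\geq 2^{k_i}$ contribute at most $1$ to $S$, so only the first $k_i$ attempts of a packet have to be accounted for.
\item A slot with few transmissions has a fair chance of being a success, and a slot with many transmissions is shared by many packets. As a result, a packet of station $i$ is responsible for $O(k_i/\log k_i)$ busy slots.
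\item When the total of these costs is small, a quadratic function controls the windows and the queues together.
\end{enumerate}
Define
\[
d_i=2+\tfrac18\log_2k_i,\qquad \kappa_i=1+\frac{k_i}{d_i}+16^{d_i},
\]
and
\[
\rho=\sum_i\kappa_i\lambda_i,\qquad L(x)=\sum_i\kappa_iq_i,\qquad \overline A=\sum_i\kappa_iA_i.
\]
Since $16^{d_i}=256\sqrt{k_i}$, there is a universal constant $C_0$ such that
\begin{equation}\label{eq:kappa}
\kappa_i\leq C_0\,\frac{k_i}{\log(1+k_i)}.
\end{equation}

\begin{theorem}\label{th:stable}
If $\rho\leq 1/24$, the network is stable and
\[
\E_\pi(L)\leq 8\rho+4\,\E\big(\overline A^2\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[]
\item Condition~\eqref{eq:entropy} with $c=1/(24C_0)$ implies stability.
\item Let $\kappa=O(\log n/\log\log n)$ be the common value of the $\kappa_i$ when all the $k_i$ equal $\lceil\log_2n\rceil$. If $\lambda\leq 1/(24\kappa)$, the network is stable. If in addition the $A_i$ are independent Bernoulli or Poisson variables, then at equilibrium the mean backlog is less than $1$ and the mean delay is at most $16\kappa$.
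\end{enumerate}
\end{corollary}

The proof relies on the following function. With $b_i=\log_2w_i$, let
\[
U(x)=\sum_{i=1}^n\left(\kappa_iq_i-\ind{b_i\geq1}-\frac{b_i\wedge k_i}{d_i}\right).
\]

\begin{proposition}\label{prop:U}
One has $0\leq U\leq L$, $\;U'\leq U+\overline A$, and
\begin{equation}\label{eq:U}
\cL U\leq\rho-\beta.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:U}}
The term of index $i$ in $U$ vanishes if $q_i=0$, and lies between $0$ and $\kappa_iq_i$ otherwise. Arrivals add exactly $\overline A$ to $U$.

A collision of station $i$ lowers its term by
\[
\ind{b_i=0}+\frac{\ind{b_i<k_i}}{d_i}.
\]
A success lowers it by $\kappa_i-\ind{b_i\geq1}-(b_i\wedge k_i)/d_i$, which exceeds the previous quantity by at least $16^{d_i}$. Therefore $U'=U-\Gamma+\overline A$, where $\Gamma\geq0$ and
\[
\E(\Gamma)\geq\sum_i\ind{s_i=1}+S_0+\sum_i16^{d_i}\sigma_i,
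\qquad\text{with } S_0=\sum_{i:\,b_i<k_i}\frac{s_i}{d_i}.
\]
It remains to show that $\E(\Gamma)\geq\beta$. This is clear if some $s_i$ equals $1$ or if $S_0\geq1$, so assume that neither is the case.

Let $I=\{i:d_i\geq S/2\}$. We claim that $\sum_{i\in I}s_i\geq S\wedge1$. If $S\leq4$, then $I$ contains all the stations. Suppose that $S>4$. The stations with $b_i\geq k_i$ contribute at most $1$ to $S$, by~\eqref{eq:kraft}. The stations outside $I$ with $b_i<k_i$ contribute at most $S_0S/2\leq S/2$. Hence $\sum_{i\in I}s_i\geq S/2-1\geq1$, which proves the claim.

For $i\in I$ one has $16^{d_i}\geq4^S$. Proposition~\ref{prop:drift} now gives
\[
\sum_i16^{d_i}\sigma_i\geq\sum_{i\in I}s_i\geq S\wedge1\geq\beta.
\]
The proposition is proved.

\subsection{Proof of Theorem~\ref{th:stable}}
The Lyapunov function is $V=V_1+2V_2$, with
\begin{equation}\label{eq:V}
V_1=\sum_i\kappa_iq_i\,(w_i+2U),\qquad
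V_2=\sum_i\kappa_i\lambda_i\,(w_i^2+4w_iU).
\end{equation}
The coefficients $2$ and $4$ of the cross terms are those for which $\beta$ cancels. Write $\Omega=\sum_i\kappa_i\lambda_iw_i$, and note that $w_i'$ is independent of the arrival vector $A$ of the slot.

\medskip
\emph{Drift of $V_1$.} If $q_i>0$, Relations~\eqref{eq:w} and~\eqref{eq:U} give
\[
\cL(w_i+2U)\leq(2\beta-1)+2(\rho-\beta)=-(1-2\rho).
\]
Since $q_i'\leq q_i+A_i$ and $w_i'+2U'\geq0$, in every state
\begin{align*}
\cL\big(q_i(w_i+2U)\big)&\leq q_i\,\cL(w_i+2U)+\E\big(A_i(w_i'+2U')\big)\\
&\leq-(1-2\rho)q_i+\lambda_i(w_i+1+2U)+2\,\E(A_i\overline A).
\end{align*}
Multiplying by $\kappa_i$ and summing,
\begin{equation}\label{eq:V1}
\cL V_1\leq-(1-2\rho)L+\Omega+2\rho U+\rho+2\,\E\big(\overline A^2\big).
\end{equation}

\emph{Drift of $V_2$.} Because $0\leq U'\leq U+\overline A$ and $\E|w_i'-w_i|\leq1$,
\[
\cL(w_iU)=w_i\,\cL U+\E\big((w_i'-w_i)U'\big)\leq(\rho-\beta)w_i+U+\rho.
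\]
Together with~\eqref{eq:w2}, this yields
\[
\cL(w_i^2+4w_iU)\leq-(1-4\rho)w_i+4U+1+4\rho,
\]
and therefore
\begin{equation}\label{eq:V2}
\cL V_2\leq-(1-4\rho)\Omega+4\rho U+\rho(1+4\rho).
\end{equation}

Combine~\eqref{eq:V1} and~\eqref{eq:V2}, and use $U\leq L$. For $\rho\leq1/24$ one obtains
\begin{align*}
\cL V&\leq-(1-12\rho)L-(1-8\rho)\Omega+3\rho+8\rho^2+2\,\E\big(\overline A^2\big)\\
&\leq-\tfrac12(L+\Omega)+4\rho+2\,\E\big(\overline A^2\big).
\end{align*}
The function $L+\Omega$ has finite sublevel sets, so the theorem follows from~(F).

\subsection{Proof of Corollary~\ref{cor}}
For (1), take $k_i=1+\lfloor\log_2(\lambda/\lambda_i)\rfloor$. Then~\eqref{eq:kraft} holds and $\sum_i\lambda_ik_i\leq\lambda(1+H)$. The function
\[
\varphi(y)=\frac{y}{\log(1+y)}=\int_0^1(1+y)^u\,du
\]
is increasing and concave. Relation~\eqref{eq:kappa} and Jensen's inequality give $\rho\leq C_0\lambda\varphi(1+H)$, which is at most $1/24$ under~\eqref{eq:entropy}.

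For (2), one has $\rho=\kappa\lambda$. For independent Bernoulli or Poisson arrivals, $\E(\overline A^2)\leq\kappa^2(\lambda+\lambda^2)$. The mean backlog is thus at most $8\lambda+8\kappa\lambda\leq16\kappa\lambda<1$, and the bound on the delay follows from Little's formula.

\section{Network with bursts}\label{sec:burst}
This section shows that the factor $\log\log n/\log n$ cannot be improved.

\begin{theorem}\label{th:unstable}
There is a constant $m_0$ with the following property. Let $(\lambda_i)$ be rates with $\lambda<1$. Suppose that, for some $m\geq m_0$, there are $m+1$ stations whose rates are at least
\[
a=10^6\,\frac{\log\log m}{m\log m}.
\]
Then there is an arrival law on $\{0,1\}^n$ with these rates for which the network is not stable.
\end{theorem}

One of these $m+1$ stations is tagged and denoted by $o$. The other $m$ form the \emph{crowd} $\cC$. Let $B=\lceil m^{1/10}\rceil$. In each slot exactly one of the following events occurs.
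\begin{itemize}
\item With probability $(m+1)a/(2B)$ there is a \emph{burst}: a uniformly chosen set of $B$ of the $m+1$ stations receives one packet per station.
\item A single packet arrives at station $i$. This has probability $\lambda_i-a/2$ if $i\in\cC\cup\{o\}$, and $\lambda_i$ otherwise.
\item Nothing arrives.
\end{itemize}
Station $i$ then has rate $\lambda_i$. The proof has three steps.
\begin{enumerate}
\item As long as a fixed fraction of the crowd is empty, a burst is likely to start a jam which fills these stations. Most of the crowd is therefore non-empty most of the time.
\item The average window of the crowd then has nearly the same drift as the window of $o$.
\item The difference of the two is almost a martingale with large jumps, and this forces the queue of $o$ to have an infinite mean.
\end{enumerate}

Let $F(x)$ be the number of empty stations of $\cC$, and write $F(t)$ for $F(X(t))$. Set $\delta=1/64$ and $R=m^2$. From now on $m$ is assumed to be large enough.

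\begin{proposition}\label{prop:crowd}
For every initial state,
\[
\frac1R\sum_{t=0}^{R-1}\E\big(F(t)\big)\leq2\delta m.
\]
\end{proposition}

\begin{proposition}[Invariance relation]\label{prop:inv}
There is a function $g$ with $0\leq g\leq R$ such that
\[
G=g+\frac1m\sum_{j\in\cC}w_j\quad\text{satisfies}\quad\cL G\leq2\beta-1+2\delta.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:crowd}}
The following parameters are used:
\begin{gather*}
r=\frac{\delta ma}{2},\qquad M=2+2\log\frac{64}{r},\qquad J=\left\lceil\frac{32M}{r}\right\rceil,\\
\eps=\frac{r}{32}\,2^{-J},\qquad t_0=\lceil\eps^{-2}\rceil,\qquad B_0=\lceil\delta B/4\rceil.
\end{gather*}
Note that $Me^{1-M}\leq r/64$. For large $m$ one has $M\leq3\log\log m$, hence $J\leq1+0.013\log m$ and $1/\eps\leq m^{1/100}$. In particular
\begin{equation}\label{eq:B0}
B_0\geq20Mt_0.
\end{equation}

A packet is \emph{fresh} if it arrives at a station of $\cC$ which was empty at the beginning of the slot. Then
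\begin{equation}\label{eq:F}
F(t+1)\leq F(t)+\ind{\text{slot $t$ is a success}}-\#\{\text{fresh packets of slot }t\}.
\end{equation}
Let $\nu=\inf\{t\geq0:F(t)<\delta m\}$. Before time $\nu$, each slot brings a fresh packet with conditional probability at least $r$. The proof of the next lemma is given after that of the proposition.

\begin{lemma}\label{lem:jam}
Suppose that at time $0$ at least $B_0$ non-empty stations have window $1$. Then, with probability at least $1/2$,
\[
F(t)\leq F(0)+2t_0-rt/4\quad\text{for all }t\leq\nu.
\]
\end{lemma}

Suppose that $F(0)\geq\delta m$. A burst occurs in slot $0$ with probability at least $r/B$. Its number of fresh packets is hypergeometric with mean at least $\delta B/2$. By Chebyshev's inequality, this number is at least $B_0$ with probability at least $1/2$. In that case $F(1)\leq F(0)+1-B_0$, and Lemma~\ref{lem:jam} applies from time $1$. Since $B_0\geq2t_0+2$, the event
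\[
{\mathcal G}=\{F(t)\leq F(0)-rt/4\ \text{ for all }t\leq\nu\}
\]
has probability at least $\eta=r/(4B)$.

Let $h=\lceil8/(r\eta)\rceil$, so that $h\leq m^{1/5}$, and let $N(t)=(F(t)-\delta m-h)^+$. If $N(0)=0$, set $\tau=1$. Otherwise set
\[
\tau=h\wedge\nu\wedge\inf\{t:F(t)>F(0)-rt/4\}.
\]
In the second case, $F(t)\leq F(0)$ for $t<\tau$ and $F(\tau)\leq F(0)+1$. On ${\mathcal G}$, either $\tau=h$ or $F(\tau)<\delta m<F(0)-h$, and in both cases $F(\tau)\leq F(0)-rh/4$. The variable $\Delta=(F(\tau)-F(0))\vee(-h)$ therefore satisfies
\[
|\Delta|\leq h\quad\text{and}\quad\E(\Delta)\leq1-\eta rh/4\leq-1.
\]
As $N(\tau)\leq(N(0)+\Delta)^+$, it follows that
\[
\E\big(N(\tau)^2\big)\leq N(0)^2-2N(0)+h^2.
\]
This also holds when $N(0)=0$, because then $N(1)\leq1$. In all cases,
\[
\E\Big(\sum_{t<\tau}N(t)\Big)\leq hN(0)\leq\frac h2\Big(N(0)^2-\E\big(N(\tau)^2\big)+h^2\Big).
\]

Restart the construction at time $\tau$ and iterate. At most $R$ rounds begin before time $R$, and the squares telescope. Hence
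\[
\frac1R\sum_{t<R}\E(N(t))\leq\frac h2\left(\frac{m^2}{R}+h^2\right)\leq h^3.
\]
Since $h+h^3\leq\delta m$, the proposition is proved.

\begin{proof}[Proof of Lemma~\ref{lem:jam}]
By thinning the arrivals, one constructs indicators $(\xi_s,s\geq0)$, each with conditional mean $r$ given the past, with the following property. If $s<\nu$ and $\xi_s=1$, then slot $s$ brings a fresh packet. One such packet is \emph{marked}.

Let $(Y^s,s\geq0)$ be independent copies of the jammed window, independent of the arrivals and of the randomness used for thinning. The marked packet of slot $s$ transmits at the jump times of $Y^s$. Thus its window at time $t>s$ is $Y^s(t-s-1)$, as long as it has not left. Further copies of $Y$ drive in the same way the first packets of $B_0$ of the stations in the statement. This does not change the law of the network. The conditional mean of $\xi_s$ is still $r$ given all these copies, so the $\xi_s$ are independent of one another and of the copies.

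Let $Z_s$ be the indicator that $S(X(s))\geq M$ and slot $s$ is a success. By Proposition~\ref{prop:drift}, its conditional mean given the history of the network is at most $r/64$.

For $t\geq t_0$, let $\Lambda_t$ be the set of the $J$ powers of $2$ which lie in $(2^{-J}t,t]$. All of them are at least $2$. Consider the following conditions.
\begin{enumerate}
\item[(a)] At least $B_0/4$ of the $B_0$ initial copies satisfy $Y(t_0)\leq4t_0$.
\item[(b)] For $t\geq t_0$ and $\ell\in\Lambda_t$, at least $r\ell/8$ indices $s\in[t-\ell,t-\ell/2)$ satisfy $\xi_s=1$ and $Y^s(t-s-1)\leq2\ell$.
\item[(c)] For $t\geq t_0$ and $\ell\in\Lambda_t\cup\{t\}$, one has $\sum_{t-\ell\leq s<t}Z_s\leq r\ell/16$.
\item[(d)] For $t\geq t_0$, one has $\sum_{s<t}\xi_s\geq rt/2$.
\end{enumerate}
By Markov's inequality, each bound on a copy of $Y$ in (a) and (b) holds with probability at least $1/2$. By (C1), Condition (a) fails with probability at most $e^{-B_0/16}$. For a given $t$, (b), (c) and (d) consist of at most $2J+2$ inequalities. By (C1) and (C2), each fails with probability at most $e^{-\eps t}$. The total probability of failure is at most
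\[
e^{-B_0/16}+(4J+4)\,\eps^{-1}e^{-1/\eps}.
\]
This is less than $1/2$ for large $m$, because $J\leq1/\eps$ and $\eps\to0$.

Assume that (a)--(d) hold. We show by induction that $S(X(t))\geq M$ for all $t\leq\nu$. At most $t_0$ packets leave before time $t_0$. For $t\leq t_0$, Condition (a) and Relation~\eqref{eq:B0} therefore give
\[
S(X(t))\geq\frac{B_0/4-t_0}{4t_0}\geq M.
\]
Now let $t_0<t\leq\nu$. By the induction hypothesis, every success before time $t$ is counted by $Z$. Fix $\ell\in\Lambda_t$. By (b) and (c), at least $r\ell/16$ marked packets from the slots of $[t-\ell,t-\ell/2)$ are still present with a window at most $2\ell$. They contribute at least $r/32$ to $S(X(t))$. These intervals of slots are disjoint, and distinct marked packets that are present occupy distinct stations. Hence $S(X(t))\geq Jr/32\geq M$, which completes the induction.

For $t_0\leq t\leq\nu$, Relation~\eqref{eq:F} with (c) and (d) gives
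\[
F(t)\leq F(0)+rt/16-rt/2\leq F(0)-rt/4.
\]
For $t\leq t_0$, the bound of the lemma follows from $F(t)\leq F(0)+t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inv}}
Let $f=F/m$ and
\[
g=\frac1R\sum_{k=0}^{R-1}\sum_{t=0}^{k-1}P^tf.
\]
Then $0\leq g\leq R$ and, by Proposition~\ref{prop:crowd},
\[
\cL g=\frac1R\sum_{k=0}^{R-1}P^kf-f\leq2\delta-f.
\]
Averaging~\eqref{eq:w} over the crowd, one obtains
\[
\cL G\leq(1-f)(2\beta-1)+2\delta-f=2\beta-1+2\delta-2f\beta,
\]
and the last term is non-positive.

\subsection{Proof of Theorem~\ref{th:unstable}}
Let $x^*$ be a state in which $o$ has one packet and a window at least $4(1+R)\vee64$, and all other stations are empty. It is accessible from the empty state: after a burst containing $o$, the $B$ stations collide repeatedly, and then the others succeed one by one while $o$ stays silent.

Suppose that the network is stable. Start it from $x^*$, and let $T-1$ be the slot of the first success of $o$. An excursion from the empty state visits $x^*$ with positive probability, and the network cannot empty before time $T$. By the cycle formula for the invariant distribution, $T$ is almost surely finite and
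\begin{equation}\label{eq:finite}
\E\Big(\sum_{t<T}Q_o(t)\Big)<\infty.
\end{equation}

Define
\[
D(t)=W_o(t)\ind{t<T}-G(X(t)),\qquad\phi(y)=(y^+)^2.
\]
Then $D(0)>0$ and $\phi(D(T))=0$. We show that $(\phi(D(t\wedge T)))$ is a submartingale. Fix $t<T$ and condition on the past. Write $w=W_o(t)$, $D=D(t)$ and $D'=D(t+1)$. The window of $o$ does not decrease before $T$, so $w\geq4(1+R)\vee64$. There is nothing to prove if $D\leq0$, so assume that $0<D\leq w$.

The occupation $\beta$ cancels in the drift of $D$. Indeed, by~\eqref{eq:w} and Proposition~\ref{prop:inv},
\begin{equation}\label{eq:D}
\E(D'-D)\geq(2\beta-1-2\sigma_o)-(2\beta-1+2\delta)\geq-\frac2w-2\delta\geq-\frac1{16}.
\end{equation}

With probability $1/w$ station $o$ transmits, and the first term of $D$ then changes by $\pm w$. The other stations decide independently, so on this event the conditional mean of $|G'-G|$ is at most $1+R\leq w/4$. By Markov's inequality,
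\begin{equation}\label{eq:jump}
\P\big(|D'-D|\geq w/2\big)\geq\frac1{2w}.
\end{equation}

The quantity $\phi(D')-\phi(D)-2D(D'-D)$ is non-negative. It equals $(D'-D)^2$ if $D'\geq0$, and it is at least $D(D-D')$ if $D'<0$. Hence it is at least $Dw/4$ on the event in~\eqref{eq:jump}. With~\eqref{eq:D}, this gives
\[
\E(\phi(D'))-\phi(D)\geq-\frac{2D}{16}+\frac1{2w}\cdot\frac{Dw}4=0,
\]
which is the submartingale property.

Let $W^*=W_o(T-1)$ be the largest window reached by $o$ before $T$. For every $t$,
\[
0<D(0)^2\leq\E\big(\phi(D(t\wedge T))\big)\leq\E\big((W^*)^2\ind{t<T}\big).
\]
Since $T$ is finite, dominated convergence shows that $\E((W^*)^2)=\infty$.

Each time $o$ reaches a window $w$ before $T$, it keeps it for a geometric number of slots with mean $w$. This number is independent of the arrivals during that period. The conditional mean of the sum of $Q_o(t)$ over these slots is therefore at least $\lambda_ow(w-1)\geq\lambda_ow^2/2$. Summing over the powers of two $w\geq W_o(0)$,
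\[
\E\Big(\sum_{t<T}Q_o(t)\Big)\geq\frac{\lambda_o}2\sum_ww^2\,\P(W^*\geq w)\geq\frac{\lambda_o}2\,\E\big((W^*)^2\big)=\infty.
\]
This contradicts~\eqref{eq:finite}, and Theorem~\ref{th:unstable} is proved.

\bigskip
The last statement brings the two parts together.

\begin{theorem}[Capacity of Binary Exponential Backoff]\label{th:all}
There are universal constants $c$, $c_1$, $C>0$ such that the following hold.
\begin{enumerate}
\item Every network with $\lambda\leq c\log(2+H)/(1+H)$ is stable.
\item For all sufficiently large $n$,
\[
c_1\,\frac{\log\log n}{\log n}\leq\lambda^*(n)\leq C\,\frac{\log\log n}{\log n}.
\]
\item Suppose that $\lambda_i$ is proportional to $i^{-s}$, and let $\lambda^*_s(n)$ be the capacity defined with the arrival laws having this profile.
\begin{enumerate}
\item If $s>1$, then $\inf_n\lambda^*_s(n)>0$.
\item If $0\leq s<1$, then $\lambda^*_s(n)=\Theta(\log\log n/\log n)$.
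\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) and the lower bounds in (2) and (3)(b) are contained in Corollary~\ref{cor}. Statement (3)(a) follows from (1), because $H$ is bounded in $n$ when $s>1$. For $0\leq s<1$, every rate is at least $(1-s)\lambda/n$. Theorem~\ref{th:unstable} with $m=n-1$ then gives the upper bound in (3)(b), and the case $s=0$ gives the upper bound in (2).
\end{proof}

\end{document}
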